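# The number of conjugacy classes of $p$-elements in a profinite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a profinite group with an infinite Sylow $p$-subgroup $P$. We prove that $G$ has exactly $|P|$ conjugacy classes of $p$-elements. Wilson proved the lower bound $2^{\aleph_0}$ for odd $p$, using the classification of finite simple groups, and left the case $p=2$ open. Our proof covers all primes, does not use the classification, and extends to $\pi$-elements for every set of primes $\pi$. Its main ingredient is a theorem on finite groups: if $x$ is a $p$-element, $N$ is a normal subgroup and all $p$-elements of $xN$ are conjugate, then $N$ has a normal $p$-complement. We also describe the groups having an isolated class of $p$-elements, and strengthen Wilson's theorem on $p$-elements of infinite order.

## 1. Introduction

Let $\pi$ be a set of primes. An element of a profinite group $G$ is a *$\pi$-element* if its order in every finite continuous quotient is a $\pi$-number. Write $k_\pi(G)$ for the number of conjugacy classes of $\pi$-elements, and $k_p(G)$ when $\pi=\{p\}$. Throughout, $|X|$ denotes the cardinality of $X$.

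### Previous results

Jaikin-Zapirain and Nikolov [6] proved that an infinite profinite group has uncountably many conjugacy classes. Wilson [10] proved a local version:

> If $p$ is odd and $k_p(G)<2^{\aleph_0}$, then the Sylow $p$-subgroups of $G$ are finite.

He calls a finite simple group $S$ *$p$-compliant* if either $p\nmid|S|$, or for each $p$-element $h\in\operatorname{Aut}S\setminus\operatorname{Inn}S$ the coset $(\operatorname{Inn}S)h$ contains non-conjugate $p$-elements. Using the classification, he showed that every finite simple group is $p$-compliant for odd $p$. For $p=2$ he proved the theorem assuming that the non-abelian composition factors of some open normal subgroup are $2$-compliant. He left open both the unconditional theorem for $p=2$ and the $2$-compliance of all simple groups.

In a sequel [11, Theorem B], Wilson proved the following, again for odd $p$ and using the classification. If $G$ has fewer than $2^{\aleph_0}$ classes of $p$-elements of infinite order and its Sylow $p$-subgroups are finitely generated, then they are finite. To my knowledge these are the best previous results.

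### New results

**Theorem A.** *Let $G$ be a profinite group and $\pi$ any set of primes. For each $p\in\pi$ let $P_p$ be a Sylow $p$-subgroup of $G$. If the cardinal $\prod_{p\in\pi}|P_p|$ is finite, then so is $k_\pi(G)$. Otherwise*
$$k_\pi(G)=\prod_{p\in\pi}|P_p|\ \ge\ 2^{\aleph_0}.$$
*In particular:*

1. *for every prime $p$, including $2$, a profinite group with an infinite Sylow $p$-subgroup $P$ has exactly $|P|$ conjugacy classes of $p$-elements;*
2. *an infinite profinite group $G$ has exactly $|G|$ conjugacy classes.*

The key is the following theorem, in which $n_p$ denotes the $p$-part of an integer $n$.

**Theorem B.** *Let $G$ be a finite group, $N\trianglelefteq G$, $p$ any prime and $x\in G$ a $p$-element. Then*
$$|C_{G/N}(xN)|_p\le |C_G(x)|_p,$$
*with equality if and only if all $p$-elements of $xN$ are conjugate in $G$. If equality holds, then $N$ has a normal $p$-complement.*

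Taking $G=\operatorname{Aut}S$ and $N=\operatorname{Inn}S$ shows that **every non-abelian finite simple group is $p$-compliant for every prime $p$**. For odd $p$, the normal complement was obtained from the conjugacy hypothesis in [11, Lemma 2.2(a)], using the classification. The stronger hypothesis that all elements of $xN$ are conjugate was studied by Guralnick and Navarro [3].

Call a $p$-element $x$ of a profinite group $G$ *isolated* if, for some open normal subgroup $N$, all $p$-elements of $xN$ are conjugate to $x$ in $G$. One isolated element already restricts the structure of $G$ severely.

**Theorem C.** *Let $G$ be a profinite group and $p$ any prime.*

1. *A $p$-element $x$ is isolated if and only if the numbers $|C_{G/M}(xM)|_p$ are bounded as $M$ ranges over the open normal subgroups of $G$.*
2. *Suppose that $x$ is an isolated $p$-element. Then $x$ has finite order, $G$ has an open normal subgroup that is an extension of a pro-$p'$ group by a pro-$p$ group, and the Sylow $p$-subgroups of $G$ are soluble and $p$-adic analytic.*

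The Sylow subgroups in (2) can be infinite. For example, the involutions of the infinite dihedral pro-$2$ group are isolated.

Finally, we extend [11, Theorem B] to $p=2$, and to sections of Sylow subgroups that need not themselves be finitely generated.

**Theorem D.** *Let $p$ be any prime and $P$ a Sylow $p$-subgroup of a profinite group $G$. Suppose that $G$ has fewer than $2^{\aleph_0}$ conjugacy classes of $p$-elements of infinite order. If $L\le K$ are closed normal subgroups of an open subgroup of $P$ and $K/L$ is finitely generated, then $K/L$ is finite. In particular, if $P$ is finitely generated then it is finite.*

Wilson conjectures in [11] that his results extend to groups that are not finitely generated. The natural conclusion would be that $P$ is a torsion group, and we do not prove that.

None of our proofs uses the classification of finite simple groups.

## 2. Conventions

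Subgroups of profinite groups are closed, and generation is topological. We write $N\trianglelefteq_o G$ for an open normal subgroup. A subset has *finite exponent* if its elements have bounded finite orders. We use profinite Sylow theory and the following elementary facts.

**(F1)** Two elements are conjugate in $G$ if and only if their images are conjugate in every finite continuous quotient. This follows from compactness.

**(F2)** Under a continuous epimorphism every $\pi$-element lifts to a $\pi$-element: take the $\pi$-part of any preimage.

**(F3)** Let $P$ be a Sylow $p$-subgroup of $G$, let $N\trianglelefteq G$ and let $x\in P$. Then every $p$-element $z\in xN$ is conjugate to an element of $x(P\cap N)$. Indeed, $P$ is a Sylow subgroup of $NP$, so $z^n\in P$ for some $n\in N$. Then $z^n\in xN\cap P=x(P\cap N)$.

## 3. Proof of Theorem B

We use two classical theorems on finite groups.

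**Frobenius' theorem.** *The number of $p$-elements of a finite group $H$ is divisible by $|H|_p$.*

**Tate's theorem** ([9]; [5, Satz IV.4.7]). *Let $H$ be a finite group, $P$ a Sylow $p$-subgroup and $N\trianglelefteq H$. If $N\cap P\le\Phi(P)$, then $N$ has a normal $p$-complement.*

The next lemma is a case of P. Hall's coset version of Frobenius' theorem, which Wilson also uses in [10, Lemma 3.1]. We include a short derivation.

**Lemma 3.1.** *Let $G$ be finite, $N\trianglelefteq G$ and $x\in G$ a $p$-element. The number $\nu$ of $p$-elements in $xN$ is divisible by $|N|_p$.*

*Proof.* Put $H=N\langle x\rangle$ and $|H:N|=p^a$. If $a=0$, apply Frobenius' theorem to $N$.

Otherwise put $H_1=N\langle x^p\rangle$. The set $H\setminus H_1$ is the union of the $(p-1)p^{a-1}$ cosets $x^iN$ with $p\nmid i$. For such $i$, the map $z\mapsto z^i$ permutes both the $p$-elements of $H$ and the elements of $H/N$. Hence each of these cosets contains exactly $\nu$ $p$-elements. By Frobenius' theorem for $H$ and $H_1$, the number $(p-1)p^{a-1}\nu$ is divisible by $|H_1|_p=p^{a-1}|N|_p$. ∎

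*Proof of Theorem B.* Define $D$ by $D/N=C_{G/N}(xN)$, so that $C_G(x)\le D$. Let $S$ be a Sylow $p$-subgroup of $C_G(x)$. It contains $x$, because $x$ is a central $p$-element of $C_G(x)$. Choose a Sylow $p$-subgroup $P$ of $D$ containing $S$, and put $Q=P\cap N$. Then $C_P(x)=S$ and $|Q|=|N|_p$. Therefore
$$|x^P|=|P:S|=|x^D|_p=|Q|\cdot\frac{|C_{G/N}(xN)|_p}{|C_G(x)|_p}. \tag{1}$$
Since $P\le D$, we also have
$$x^P\subseteq xN\cap P=xQ. \tag{2}$$
Together, (1) and (2) prove the inequality, and show that equality holds if and only if $x^P=xQ$.

If $x^P=xQ$, then (F3), applied in $D$, shows that all $p$-elements of $xN$ are conjugate to $x$.

Conversely, suppose that all $p$-elements of $xN$ are conjugate to $x$ in $G$. We have $x^g\in xN$ if and only if $g\in D$, so the set of these $p$-elements is $x^D$. By Lemma 3.1, $|Q|$ divides $|x^D|$. Hence $|x^P|\ge|Q|$ by (1), and $x^P=xQ$ by (2).

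Finally, if $x^P=xQ$, then
$$N\cap P=Q=\{x^{-1}x^u:u\in P\}\subseteq [P,P]\le\Phi(P).$$
Tate's theorem, applied in $D$, shows that $N$ has a normal $p$-complement. ∎

## 4. Isolated elements

We need two results on $p$-groups and pro-$p$ groups.

**(R)** *If the open normal subgroups of a pro-$p$ group can all be generated by a bounded number of elements, then the group is $p$-adic analytic and has a torsion-free open subgroup.* See [1, Theorem 3.10 and Chapters 4 and 8].

**(S)** *A finite $p$-group containing an element whose centralizer has order at most $c$ has derived length bounded in terms of $c$.* This is due to Shalev [8, Theorem A′]. We use it only for the solubility statement in Theorem C.

*Proof of Theorem C.* For $M\trianglelefteq_o G$ put $c(M)=|C_{G/M}(xM)|_p$. Let $M\le N$ be open normal subgroups. By Theorem B we have $c(N)\le c(M)$, with equality if and only if all $p$-elements in the image of $xN$ in $G/M$ are conjugate.

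(1) Suppose that all $p$-elements of $xN$ are conjugate. By (F2), $c(M)=c(N)$ whenever $M\le N$. For arbitrary $M$ it follows that $c(M)\le c(M\cap N)=c(N)$.

Conversely, suppose that the numbers $c(M)$ are bounded, and choose $N$ with $c(N)$ maximal. Every $p$-element of $xN$ is then conjugate to $x$ modulo every $M\le N$. By (F1), it is conjugate to $x$ in $G$.

(2) Let all $p$-elements of $xN$ be conjugate, and put $c=c(N)$, a power of $p$. The order of $x$ in every finite quotient divides $c$, so $x^c=1$.

By Theorem B, $N/M$ has a normal $p$-complement for every $M\trianglelefteq_o G$ contained in $N$. Thus the kernel of the maximal pro-$p$ quotient of $N$ has image of order prime to $p$ in every $N/M$. So this kernel is a pro-$p'$ group.

Let $P$ be a Sylow $p$-subgroup containing $x$. Given $K\trianglelefteq_o P$, choose $M\trianglelefteq_o G$ with $M\cap P\le K$. The inequality of Theorem B, applied in the $p$-group $PM/M$, gives
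$$|C_{P/K}(xK)|\le|C_{PM/M}(xM)|\le c. \tag{3}$$
By (S), the finite quotients of $P$ have bounded derived length, so $P$ is soluble.

Now let $H\trianglelefteq_o P$, and take any $K\trianglelefteq_o P$ with $\Phi(H)\le K\le H$. On the $\mathbb F_p$-vector space $H/K$ we have $(x-1)^c=0$. By (3), the kernel of $x-1$ has dimension at most $\log_p c$. Hence $\dim H/K\le c\log_p c$. Since $H/\Phi(H)$ is the inverse limit of these quotients, $H$ is generated by $c\log_p c$ elements. So $P$ is $p$-adic analytic and has a torsion-free open subgroup, by (R). ∎

The following binary tree argument is that of [10, Proposition 2.2] and [11, Proposition 2.1].

**Lemma 4.1.** *Let $P$ be a Sylow $p$-subgroup of a profinite group $G$. Let $U$ be a non-empty open subset of $P$ containing no isolated $p$-element of $G$.*

1. *$U$ meets at least $2^{\aleph_0}$ conjugacy classes of $G$.*
2. *If no non-empty open subset of $U$ has finite exponent, then $U$ meets at least $2^{\aleph_0}$ classes of elements of infinite order.*

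*Proof.* Any non-empty open subset $V$ of $U$ contains a coset $x(P\cap N)$ with $N\trianglelefteq_o G$. If all elements of this coset were conjugate in $G$, then $x$ would be isolated by (F3). So $V$ contains two non-conjugate elements. By (F1), it contains non-empty clopen subsets $V_0,V_1$ of $P$ such that no element of $V_0$ is conjugate to an element of $V_1$.

Start with $U$ and iterate this splitting. Each infinite binary sequence determines a descending chain of non-empty compact sets. Choosing a point in the intersection of each chain gives $2^{\aleph_0}$ pairwise non-conjugate elements. This proves (1).

In (2), the open set $\{z\in U:z^{p^n}\ne1\}$ is dense in $U$ for every $n$. We may therefore shrink the clopen sets chosen at stage $n$ so that they lie in it. All the resulting elements then have infinite order. ∎

We can now settle the case left open in [10].

**Proposition 4.2.** *Let $p$ be any prime. If a Sylow $p$-subgroup $P$ of a profinite group $G$ is infinite, then $k_p(G)\ge2^{\aleph_0}$.*

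*Proof.* If $G$ has no isolated $p$-element, apply Lemma 4.1 with $U=P$.

Otherwise, by Theorem C and its proof, $P$ has a torsion-free open subgroup $P_0$. The set $U=P_0\setminus\{1\}$ is non-empty and open in $P$. It contains no isolated element, since isolated elements have finite order. So Lemma 4.1 again applies. ∎

## 5. Proof of Theorem A

For a profinite group $H$, let $w(H)$ be the number of its proper open normal subgroups. If $H$ is infinite, this is its topological weight, and it is standard that $|H|=2^{w(H)}$. With the notation of Theorem A, put
$$\kappa=\sum_{p\in\pi}w(P_p).$$
The product $\prod_{p\in\pi}|P_p|$ is finite if $\kappa$ is finite, and equals $2^\kappa$ otherwise. We must prove the same for $k_\pi(G)$.

### 5.1. The upper bound

Let $\mathcal M$ be the set of $M\trianglelefteq_o G$ such that $G/M$ has no non-trivial normal $\pi'$-subgroup.

**Lemma 5.1.** *If $\kappa$ is finite, then $\mathcal M$ and $k_\pi(G)$ are finite. Otherwise $|\mathcal M|\le\kappa$ and $k_\pi(G)\le2^\kappa$.*

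*Proof.* Suppose that $M,M'\in\mathcal M$ satisfy $M\cap P_p=M'\cap P_p$ for all $p\in\pi$. Since $M\cap P_p$ is a Sylow subgroup of $M$, the normal subgroup $MM'/M'$ of $G/M'$ is a $\pi'$-group. Thus $M\le M'$, and by symmetry $M=M'$.

So $M\in\mathcal M$ is determined by the family $(M\cap P_p)_{p\in\pi}$. Moreover $M\cap P_p=P_p$ for all but finitely many $p$. This proves the assertions about $\mathcal M$.

It remains to show that two $\pi$-elements $x,y$ that are conjugate modulo every $M\in\mathcal M$ are conjugate in $G$. Let $N\trianglelefteq_o G$, and let $M/N$ be the largest normal $\pi'$-subgroup of $G/N$. Then $M\in\mathcal M$.

Use bars for images in $G/N$. After conjugating $y$ we may assume that $\bar y\in\bar x\bar M$. The cyclic groups $\langle\bar x\rangle$ and $\langle\bar y\rangle$ are complements to the normal Hall subgroup $\bar M$ of $\bar M\langle\bar x\rangle$. By the Schur–Zassenhaus theorem there is $m\in\bar M$ with
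$$\bar y^{\,m}\in\langle\bar x\rangle\cap\bar x\bar M=\{\bar x\}.$$
Now apply (F1). ∎

### 5.2. Infinitely many primes

When $\pi$ is the set of all primes, the next lemma follows from a theorem of Herfort [4]. For general $\pi$ we give a direct argument in the same spirit.

**Lemma 5.2.** *Suppose that $P_p$ is finite for every $p\in\pi$, and non-trivial for infinitely many $p\in\pi$. Then $k_\pi(G)\ge2^{\aleph_0}$.*

*Proof.* For a subgroup $H$, let $\pi(H)$ be the set of $p\in\pi$ for which $H$ has a non-trivial Sylow $p$-subgroup. Call $H$ *large* if $\pi(H)$ is infinite. Open subgroups of large subgroups are large. We use two facts.

* For every finite $\sigma\subseteq\pi$, each subgroup $H$ has an open normal pro-$\sigma'$ subgroup. This holds because its Sylow $p$-subgroups are finite for $p\in\sigma$.
* A finite soluble group acting coprimely on a profinite group normalizes some Sylow $r$-subgroup, for each prime $r$. This follows from the finite case [2, Theorem 6.2.2] by an inverse limit.

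We claim that *every large subgroup $H$ contains an element $x$ whose order is a prime in $\pi$ and for which $C_H(x)$ is large.*

Suppose not. Choose $x\in H$ of prime order $p\in\pi$. As $\pi(C_H(x))$ is finite and contains $p$, there is a pro-$p'$ subgroup $N\trianglelefteq_o H$ with $\pi(C_N(x))=\varnothing$. Choose $q\in\pi(N)$ and an $x$-invariant Sylow $q$-subgroup $Q$ of $N$. The group $Q$ is finite and non-trivial. Put $A=Z(Q)$. Since $C_A(x)=1$, the group $F=A\langle x\rangle$ is a Frobenius group with kernel $A$.

The group $A$ contains an element of order $q$, so $C_H(A)$ is not large. Choose a pro-$\{p,q\}'$ subgroup $N_1\trianglelefteq_o H$ with $N_1\le N$ and $\pi(C_{N_1}(A))=\varnothing$. Choose $r\in\pi(N_1)$ and an $F$-invariant Sylow $r$-subgroup $R$ of $N_1$. Then $V=Z(R)$, written additively, is a non-zero finite $\mathbb ZF$-module with $C_V(A)=C_V(x)=0$.

For $B\le F$, let $\Sigma(B)\in\mathbb ZF$ be the sum of the elements of $B$. The Frobenius partition of $F$ gives
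$$\Sigma(A)+\sum_{a\in A}\Sigma(\langle x^a\rangle)-\Sigma(F)=|A|\cdot1.$$
Since $\Sigma(B)$ maps $V$ into $C_V(B)$, every term on the left annihilates $V$. Hence $|A|V=0$, which is impossible because $r\ne q$. This proves the claim.

Put $H_0=G$. Given a large subgroup $H_{i-1}$, choose $x_i\in H_{i-1}$ of prime order $p_i\in\pi$ with $C_{H_{i-1}}(x_i)$ large. Let $H_i$ be an open pro-$p_i'$ subgroup of this centralizer.

The elements $x_i$ commute and the primes $p_i$ are distinct. So the $x_i$ generate a subgroup isomorphic to the Cartesian product $\prod_i C_{p_i}$. Its elements are $\pi$-elements. Elements with different supports generate non-isomorphic procyclic groups, and so are not conjugate. ∎

### 5.3. Uncountable weight

The next lemma is an analogue of the $\Delta$-system lemma for open normal subgroups.

**Lemma 5.3.** *Let $P$ be a Sylow $p$-subgroup of $G$, and let $\lambda\le w(P)$ be an uncountable regular cardinal. There is $N\trianglelefteq_o G$ with the following property. Whenever $L\le N$ is an intersection of fewer than $\lambda$ open normal subgroups of $G$, there is $M\trianglelefteq_o G$ such that $ML=N$ and $p$ divides $|N:M|$.*

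*Proof.* The subgroups $M\cap P$, for $M\trianglelefteq_o G$, form a base of neighbourhoods of $1$ in $P$, so there are at least $\lambda$ of them. Choose a family $\mathcal F$ of $\lambda$ open normal subgroups of $G$ whose intersections with $P$ are pairwise distinct. For $N\trianglelefteq_o G$ and $n\ge1$, put
$$\mathcal F(N,n)=\{M\in\mathcal F: M\le N,\ |N:M|=n\}.$$
Since $\lambda$ is uncountable and regular, some $\mathcal F(G,n)$ has cardinality $\lambda$. Among all pairs $(N,n)$ with $|\mathcal F(N,n)|=\lambda$, choose one with $n$ minimal.

Let $L$ be as in the statement. By compactness, an open subgroup containing $L$ contains a finite intersection of the subgroups defining $L$. Hence fewer than $\lambda$ open normal subgroups contain $L$.

By the minimality of $n$, each $N'\trianglelefteq_o G$ with $N'<N$ contains fewer than $\lambda$ members of $\mathcal F(N,n)$. By regularity, therefore, fewer than $\lambda$ members $M$ satisfy $ML\ne N$. At most one member satisfies $M\cap P=N\cap P$. Any remaining member has the required properties. ∎

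**Lemma 5.4.** *If $\kappa$ is uncountable, then $k_\pi(G)\ge2^\kappa$.*

*Proof.* Choose a set $\Lambda$ of uncountable regular cardinals with $\sup\Lambda=\kappa$ and $|\Lambda|<\min\Lambda$. If $\kappa$ is regular, take $\Lambda=\{\kappa\}$. If it is singular, take a cofinal set of $\operatorname{cf}\kappa$ successor cardinals, all greater than $\operatorname{cf}\kappa$.

Since $\pi$ is countable, each $\lambda\in\Lambda$ satisfies $\lambda\le w(P_p)$ for some $p\in\pi$. Let $N_\lambda$ be the corresponding subgroup from Lemma 5.3, and put $K=\bigcap_{\lambda\in\Lambda}N_\lambda$.

We construct subgroups $M_\alpha\trianglelefteq_o G$, for ordinals $\alpha<\kappa$, by recursion. At stage $\alpha$, put
$$L_\alpha=K\cap\bigcap_{\beta<\alpha}M_\beta$$
and choose $\lambda\in\Lambda$ with $\lambda>|\alpha|$. Then $L_\alpha\le N_\lambda$ is an intersection of fewer than $\lambda$ open normal subgroups. So there is $M_\alpha\trianglelefteq_o G$ such that $M_\alpha L_\alpha=N_\lambda$ and $N_\lambda/M_\alpha$ contains a non-trivial $\pi$-element.

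Put $K_\alpha=K\cap M_\alpha$. As $L_\alpha\le K\le N_\lambda$, we have
$$K_\alpha L_\alpha=K,\qquad K/K_\alpha\cong N_\lambda/M_\alpha.$$
Thus $L_\alpha$ maps onto $K/K_\alpha$, and maps trivially to $K/K_\beta$ for $\beta<\alpha$. By induction on the number of factors, $K$ maps onto every finite product of distinct factors $K/K_\alpha$. By compactness, the map
$$K\longrightarrow\prod_{\alpha<\kappa}K/K_\alpha$$
is surjective.

For each subset $S\subseteq\kappa$, this product contains a $\pi$-element with support exactly $S$. Lift it to a $\pi$-element $x_S\in K$. Then $x_S\in K_\alpha$ if and only if $\alpha\notin S$. Every $K_\alpha$ is normal in $G$, so the $2^\kappa$ elements $x_S$ are pairwise non-conjugate in $G$. ∎

*Proof of Theorem A.* Lemma 5.1 deals with finite $\kappa$ and gives the upper bound for infinite $\kappa$. For uncountable $\kappa$, Lemma 5.4 gives the lower bound.

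If $\kappa=\aleph_0$, then either some $P_p$ is infinite, or all are finite and infinitely many are non-trivial. The lower bound follows from Proposition 4.2 in the first case and from Lemma 5.2 in the second.

Statement (1) is the case $\pi=\{p\}$. For (2), let $\pi$ be the set of all primes. Then $\mathcal M$ consists of all open normal subgroups of $G$. If $G$ is infinite, Lemma 5.1 shows that $\kappa$ is infinite and $w(G)\le\kappa$. Hence $|G|\le2^\kappa=k_\pi(G)\le|G|$. ∎

## 6. Elements of infinite order

Consider the following condition on a pro-$p$ group:

$(*)$ *Every non-empty open subset contains a non-empty open subset of finite exponent.*

It passes to open subgroups and to continuous quotients. Zelmanov showed that a finitely generated pro-$p$ group satisfying $(*)$ is finite; see [11, Theorem C]. We adapt his argument to normal subgroups.

Let $K$ be a finitely generated pro-$p$ group. Let $I$ be the augmentation ideal of $R=\mathbb F_p[[K]]$, and write $I^n$ for its closed powers. The rings $R/I^n$ are finite, and the subgroups $D_n=K\cap(1+I^n)$ form a base of open neighbourhoods of $1$ in $K$. The Lie algebra
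$$\mathcal L=\bigoplus_{n\ge1}D_n/D_{n+1}$$
embeds in $\operatorname{gr}R=\bigoplus_n I^n/I^{n+1}$ by $vD_{n+1}\mapsto(v-1)+I^{n+1}$; see [1, Chapters 11 and 12]. We use two theorems.

**Zelmanov's theorem** [13, Theorem 1.1]. *Suppose that a Lie algebra is generated by a finite set $X$ and satisfies a polynomial identity. If all elements of $X$ and all iterated commutators in them are ad-nilpotent, then the algebra is nilpotent.*

**Lazard's criterion** (see [1, Interlude A and Chapter 11]). *If the Lie subalgebra of $\mathcal L$ generated by $D_1/D_2$ is nilpotent, then $K$ is $p$-adic analytic.*

**Proposition 6.1.** *If a pro-$p$ group $P$ satisfies $(*)$, then every finitely generated normal subgroup $K$ of $P$ is finite.*

*Proof.* The group $P$ acts on $R$ by conjugation. For $n\ge1$, let $A_n$ be the kernel of its action on $R/I^{n+1}$. This is an open subgroup of $P$. Expanding products of elements of $I$ gives
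$$a^g-a\in I^{i+n}\qquad(a\in I^i,\ g\in A_n). \tag{4}$$

*Step 1: homogeneous elements of $\mathcal L$ are ad-nilpotent.* Let $v\in D_n$. By $(*)$, the coset $vA_{n+1}$ contains an element $g$ of finite order $q$, a power of $p$. For $a\in I^i$, (4) gives
$$a^g-a\equiv a^v-a\equiv a(v-1)-(v-1)a\pmod{I^{i+n+1}}.$$
So the operator $g-1$ raises degrees by $n$ and induces the adjoint action of $vD_{n+1}$ on $\operatorname{gr}R$. Since $(g-1)^q=g^q-1=0$, this action is nilpotent.

*Step 2: $\mathcal L$ satisfies a polynomial identity.* We use the standard linearization of a coset identity; compare [12] and [7, Proposition 2.7].

By $(*)$ there are $t\in A_1$, $N\trianglelefteq_o P$ and a power $m>1$ of $p$ such that $(vt)^m=1$ for all $v\in N$. In particular $t^m=1$. Writing $\sigma(a)=tat^{-1}$, we obtain
$$f(v):=v\,\sigma(v)\cdots\sigma^{m-1}(v)=1\qquad(v\in K\cap N).$$

Choose $e$ with $D_e\le N$. For $1\le i\le m$ let $v_i=1+u_i\in D_{n_i}$, where $n_i\ge e$, and put $n=\sum_i n_i$. With products taken in increasing order of $i$, we have
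$$\sum_{S\subseteq\{1,\dots,m\}}(-1)^{m-|S|}f\Big(\prod_{i\in S}v_i\Big)=0. \tag{5}$$

Expand $f(v_1\cdots v_m)$ as a sum of monomials in the elements $\sigma^j(u_i)$. By inclusion–exclusion, the left side of (5) is the sum of those monomials in which every index $i$ occurs. Modulo $I^{n+1}$, only the monomials in which each index occurs exactly once survive. In these, (4) allows us to replace $\sigma^j(u_i)$ by $u_i$.

What remains is the value at $u_1,\dots,u_m$ of the multilinear part of
$$\big((1+X_1)\cdots(1+X_m)\big)^m=1+(X_1+\dots+X_m+\text{terms of higher degree})^m.$$
This multilinear part is
$$E(X_1,\dots,X_m)=\sum_{\tau\in S_m}X_{\tau(1)}\cdots X_{\tau(m)}.$$
Thus $E$ vanishes on $\bigoplus_{j\ge e}D_j/D_{j+1}$.

In characteristic $p$, the left-normed commutator $[Y,X,\dots,X]$ with $m-1$ copies of $X$ equals $\sum_{j=0}^{m-1}X^jYX^{m-1-j}$. Linearizing in $X$ gives
$$E=\sum_{\tau\in S_{m-1}}[X_m,X_{\tau(1)},\dots,X_{\tau(m-1)}],$$
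so $E$ is a non-zero Lie polynomial. Substituting for the $X_i$ commutators of length $e$ in disjoint sets of variables gives a non-trivial identity of $\mathcal L$.

*Step 3: $K$ is finite.* By Steps 1 and 2, Zelmanov's theorem and Lazard's criterion, $K$ is $p$-adic analytic. So it has a characteristic open uniform subgroup $U$, which is torsion-free. Conjugation on $U$ gives a continuous homomorphism $P\to\mathrm{GL}_d(\mathbb Z_p)$ with kernel $C_P(U)$, where $d=\dim U$; see [1, Chapter 4].

Let $C$ be the preimage of a torsion-free open subgroup of $\mathrm{GL}_d(\mathbb Z_p)$. By $(*)$, torsion elements are dense in $C$. They all have trivial image, so $C$ centralizes $U$.

Choose a coset $N_1s\subseteq C$ of finite exponent, with $N_1\trianglelefteq_o P$. If $u\in U\cap N_1$, then $s$ and $us$ are commuting elements of finite order. So $u$ has finite order, and hence $u=1$. Thus $U\cap N_1=1$, and $K$ is finite. ∎

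*Proof of Theorem D.* We show that $P$ satisfies $(*)$. Let $U$ be a non-empty open subset of $P$.

If $U$ contains an isolated $p$-element $x$ of $G$, then some neighbourhood of $x$ in $U$ consists of conjugates of $x$. This neighbourhood has finite exponent by Theorem C. If $U$ contains no isolated element, then Lemma 4.1(2) and the hypothesis show that some non-empty open subset of $U$ has finite exponent.

Now let $L\le K$ be normal in an open subgroup $P_0$ of $P$, with $K/L$ finitely generated. The group $P_0/L$ satisfies $(*)$, so $K/L$ is finite by Proposition 6.1. ∎

## References

[1] J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, *Analytic pro-$p$ groups*, 2nd ed., Cambridge University Press, 1999.

[2] D. Gorenstein, *Finite groups*, 2nd ed., Chelsea, 1980.

[3] R. M. Guralnick and G. Navarro, Squaring a conjugacy class and cosets of normal subgroups, *Proc. Amer. Math. Soc.* **144** (2016), 1939–1945.

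[4] W. Herfort, An arithmetic property of profinite groups, *Manuscripta Math.* **37** (1982), 11–17.

[5] B. Huppert, *Endliche Gruppen I*, Springer, 1967.

[6] A. Jaikin-Zapirain and N. Nikolov, An infinite compact Hausdorff group has uncountably many conjugacy classes, *Proc. Amer. Math. Soc.* **147** (2019), 4083–4089.

[7] D. Peng and J. Yang, Finite exponent for periodic profinite groups, arXiv:2612.17142.

[8] A. Shalev, On almost fixed point free automorphisms, *J. Algebra* **157** (1993), 271–282.

[9] J. Tate, Nilpotent quotient groups, *Topology* **3** (1964), suppl. 1, 109–111.

[10] J. S. Wilson, Profinite groups with few conjugacy classes of $p$-elements, *Proc. Amer. Math. Soc.* **150** (2022), 3297–3305; arXiv:2204.09936.

[11] J. S. Wilson, Profinite groups with few conjugacy classes of elements of infinite order, arXiv:2209.14753.

[12] J. S. Wilson and E. I. Zelmanov, Identities for Lie algebras of pro-$p$ groups, *J. Pure Appl. Algebra* **81** (1992), 103–109.

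[13] E. Zelmanov, Lie algebras and torsion groups with identity, *J. Comb. Algebra* **1** (2017), 289–340.
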